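\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\E{\mathcal E}
\newcommand\PW{\mathcal P}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\eps{\varepsilon}
\newcommand\jp[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Schauder bases of exponentials]{Schauder bases of exponentials and critical indices in Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the sets $\La\subset\C$ for which the exponentials $e^{i\la x}$, $\la\in\La$, taken in some order, form a Schauder basis of $H^s(-\pi,\pi)$, $s\in\R$. For $\La$ in a horizontal strip the answer is Pavlov's criterion with $(A_2)$ replaced by the invariant $(A_\infty)$ condition. We use this to extend the theorem of Ivanov and Kalton on critical indices to all exponential Schauder bases and all real $s$, with the indices computed from the counting function of $\La$. Between the critical indices no ordering gives a basic sequence, which answers their question on conditional bases.
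\end{abstract}

\maketitle

\section{Introduction}

In this paper we use an estimate for diagonal operators to describe all Schauder bases of exponentials in the Sobolev spaces $H^s=H^s(-\pi,\pi)$. We then determine how the basis property depends on $s$.

Throughout, $\La$ is a countably infinite subset of $\C$, $e_z(x)=e^{izx}$ and $\E(\La)=(e_\la)_{\la\in\La}$. We call $\E(\La)$ a \emph{basis} if it is a Schauder basis for at least one enumeration of $\La$, and a \emph{basic sequence} if it is a basis of its closed span. We write
$$\jp z=1+|z|,\qquad h(z)=1+|\Im z|,\qquad d(z)=\dist(z,\La).$$
A \emph{generating function} for $\La$ is an entire function $F$ of exponential type whose zeros are simple and form the set $\La$, which has polynomial growth on $\R$, and for which $\limsup_{y\to\infty}y^{-1}\log|F(\pm iy)|=\pi$. It is unique up to a constant factor.

We first review what is known. Unconditional bases were described by Pavlov \cite{Pav} for $s=0$ (see also \cite{KNP}, and \cite{Min} for unbounded $\Im\la$), and by Lyubarskii and Seip \cite{LS} in Sobolev spaces.

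\begin{Prop}\label{pavlov}
Let $s\ge0$ and $\sup|\Im\la|\le H-1$. Then $\E(\La)$ is an unconditional basis of $H^s$ if and only if $\inf_{\la\ne\mu}|\la-\mu|>0$ and $\La$ has a generating function for which $|F(x+iH)|^2\jp x^{-2s}$ satisfies the Muckenhoupt condition $(A_2)$.
\end{Prop}

Our starting point is the following theorem of Ivanov and Kalton.

\begin{Thm}[\cite{IK}]\label{IK}
If $\E(\La)$ is an unconditional basis of $L^2$, there are numbers $0<s_0\le s_1<1$ with the following properties. For $0\le s<s_0$ the family is an unconditional basis of $H^s$. For $s_1<s\le1$ it is an unconditional basis of a closed hyperplane in $H^s$. For $s_0\le s\le s_1$ it is not an unconditional basic sequence in $H^s$.
\end{Thm}

They expressed the indices through $F$, and directly through the frequencies when these are close to the integers, in particular when $\la_n-n$ is bounded. They asked whether a suitable ordering can make $\E(\La)$ a \emph{conditional} basis for some $s$ in the critical range. Their method, interpolation of subspaces, has since been taken much further (see \cite{AKM,Aud}), but the bases it produces here are unconditional. The existence of any conditional exponential basis in $L^2$ was a long-standing problem \cite{Young}, solved very recently by an example of Semenov \cite{Sem}. As far as we know, no criterion for exponential Schauder bases has been available, even in $L^2$.

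The main idea is to regard the $e_\la$ as eigenfunctions of $-i\,d/dx$ with one boundary condition, an operator studied for instance by Gubreev \cite{Gub}. Its resolvent is diagonal, and differs by rank one from an operator of known norm. We show that a Schauder basis, however it is ordered, forces this resolvent to be $O(1/d(z))$, and that this estimate is also sufficient. (The relation of such linear resolvent growth to similarity with a normal operator is studied in \cite{NT}.) The result is as follows.

\begin{Thm}\label{crit}
For $s\in\R$ the following are equivalent.
\begin{enumerate}
\item $\E(\La)$ is a basis of $H^s$.
\item $\La$ has no finite limit point, and $\E(\La)$ is a Schauder basis of $H^s$ in every enumeration with $|\la|$ nondecreasing.
\item $\La$ is the zero set of an entire function $F$ of exponential type at most $\pi$ such that, for some $C$ and all $z\in\C\setminus\La$,
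\begin{equation}\tag{$B_s$}
\int_\R\frac{|F(\xi)|^2}{1+|\xi-z|^2}\,\frac{d\xi}{\jp\xi^{2s}}
\le C\,\frac{h(z)e^{-2\pi|\Im z|}}{\jp z^{2s}}\,\frac{|F(z)|^2}{d(z)^2}.
\end{equation}
\end{enumerate}
\end{Thm}

For unconditional bases of $L^2$, the inequality $(B_0)$ on the imaginary axis is contained in \cite{IK}. In a strip the criterion takes a classical form. Let $P$ denote the Poisson integral. A weight $v$ is an \emph{invariant $(A_\infty)$ weight} \cite{TVZ} if $P[v]$ is finite and $P[v]\le C\exp P[\log v]$ in the upper half-plane.

\begin{Cor}\label{strip}
Let $s\in\R$ and $\sup|\Im\la|\le H-1$. Then $\E(\La)$ is a basis of $H^s$ if and only if $\inf_{\la\ne\mu}|\la-\mu|>0$ and $\La$ has a generating function for which $|F(x+iH)|^2\jp x^{-2s}$ is an invariant $(A_\infty)$ weight.
\end{Cor}

To state our extension of Theorem \ref{IK}, put
$$n(t)=\#\{\la\in\La:|\la|\le t\},\qquad \Delta(t)=\int_1^t\frac{n(x)-2x}{x}\,dx .$$

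\begin{Thm}\label{main}
Suppose that $\E(\La)$ is a basis of $H^r$ for some real $r$. Then the limits
\begin{align*}
s_0&=\frac12+\lim_{\tau\to\infty}\inf_{t\ge1}\frac{\Delta(\tau t)-\Delta(t)}{\log\tau},\\
s_1&=\frac12+\lim_{\tau\to\infty}\sup_{t\ge1}\frac{\Delta(\tau t)-\Delta(t)}{\log\tau}
\end{align*}
exist, $r<s_0\le s_1<r+1$, and the following hold for $s\in\R$, $m\in\Z$.
\begin{enumerate}
\item $\E(\La)$ is a basis of $H^s$ if and only if $s_1-1<s<s_0$.
\item If $s_1+m-1<s<s_0+m$, then adding any $m$ points to $\La$ (removing any $|m|$ points if $m<0$) gives a basis of $H^s$.
\item If $s_0+m\le s\le s_1+m$, then no ordering makes $\E(\La)$ a basic sequence in $H^s$, even after finitely many terms are discarded.
\item The bases in (1) and (2) are either all unconditional or all conditional.
\end{enumerate}
\end{Thm}

Part (3) answers the question of Ivanov and Kalton in the negative. If $\la_n-n$ is bounded and $\delta_n=\Re\la_n-n$, then $\log|\la_n/n|=\delta_n/n+O(n^{-2})$, so
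\begin{equation}\label{delta}
\Delta(t)=-\sum_{0<|n|\le t}\frac{\delta_n}n+O(1)
\end{equation}
and we recover their formulas. If brackets are allowed, the two indices are replaced by one.

\begin{Thm}\label{brackets}
Under the hypothesis of Theorem \ref{main} let
$$s_\La=\frac12+\limsup_{t\to\infty}\frac{\Delta(t)}{\log t}.$$
The family $\E(\La)$ is incomplete in $H^s$ for $s>s_\La$, not minimal for $s<s_\La-1$, and complete and minimal for $s_\La-1<s<s_\La$. There are radii $R_j\to\infty$ such that, for every $s$ in the last interval and every $f\in H^s$, the sums over $|\la|\le R_j$ of the biorthogonal expansion of $f$ converge to $f$ in $H^s$.
\end{Thm}

Section \ref{diag} contains the estimate for diagonal operators, and Section \ref{sob} the computation of the resolvent. The criterion is proved in Section \ref{bases}. In Section \ref{indices} we prove Theorems \ref{main} and \ref{brackets}, and we exhibit conditional bases of $L^2$ with $|\la_n-n|<\frac14+\eps$.

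We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for a two-sided estimate. Constants may depend on $\La$, $F$ and the Sobolev exponents.

\section{Diagonal operators}\label{diag}

Let $(x_n)_{n\ge1}$ be a Schauder basis of a Banach space, with partial sum projections $S_n$ and $S_0=0$. Let $K$ bound the norms of all $S_n$, $I-S_n$ and $S_n-S_{n-1}$. If the basis is conditional, the norm of a diagonal operator is not controlled by its eigenvalues. However, an excess cannot be concentrated in one direction.

\begin{Lem}\label{rankone}
Let $T$ be a bounded operator with $Tx_n=t_nx_n$, and let $R$ be a bounded operator such that $T-R$ has rank at most one. Then
$$\|T\|\le6K^2\|R\|+K\sup_n|t_n|.$$
\end{Lem}

\begin{proof}
Write $T=R+\phi(\cdot)e$ with $\|e\|=1$. Let $n$ be the first index with $\|S_ne\|\ge\frac12$. Then also $\|(I-S_{n-1})e\|\ge\frac12$. The identities
$$S_nT(I-S_n)=0,\qquad (I-S_{n-1})TS_{n-1}=0$$
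therefore show that the functionals $\phi\circ(I-S_n)$ and $\phi\circ S_{n-1}$ have norm at most $2K^2\|R\|$. For $Q=S_n-S_{n-1}$ we have $TQ=t_nQ$, so $\|\phi\circ Q\|\le K(|t_n|+\|R\|)$. Adding the three bounds gives $\|\phi\|\le5K^2\|R\|+K|t_n|$.
\end{proof}

\section{Sobolev spaces}\label{sob}

We normalize the Fourier transform by $g=\int\hat g(\xi)e_\xi\,d\xi$, and norm $H^s(\R)$ by $\|g\|^2=\int|\hat g|^2\jp\xi^{2s}d\xi$. The space $H^s$ consists of the restrictions to $(-\pi,\pi)$, with the quotient norm $\|\cdot\|_s$. Put $D=-i\,d/dx$. We use the following standard facts (see \cite{Tri}).

For $a<b$ the space $H^b$ is dense in $H^a$, and $(H^a,H^b)_{\theta,2}=H^s$ with $s=(1-\theta)a+\theta b$. In particular $\|f\|_s\lesssim\|f\|_a^{1-\theta}\|f\|_b^\theta$. Also $\|f\|_{s+1}\asymp\|f\|_s+\|Df\|_s$.

The dual of $H^s$ consists of the elements of $H^{-s}(\R)$ supported in $[-\pi,\pi]$. By the Paley--Wiener--Schwartz theorem, $G(z)=\phi(e_z)$ identifies it with the space $\PW_s$ of entire functions of exponential type at most $\pi$ such that $\int|G|^2\jp\xi^{-2s}d\xi<\infty$. If $g$ extends $f$, then $\phi(f)=\int\hat gG\,d\xi$.

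\begin{Lem}\label{scale}
Let $R\ge1$, and let $u_n$, $n\in\Z$, be smooth on $[-\pi,\pi]$, with $Du_n=u_{n+1}$ and $\|u_n\|_r\le C_nR^n$. Then $\|u_0\|_s\le CR^{s-r}$ for every $s$. If moreover $\|u_0\|_r\ge1$, then $\|u_0\|_s\ge C^{-1}R^{s-r}$. Here $C$ depends only on $r$, $s$ and $(C_n)$.
\end{Lem}

\begin{proof}
For $n\ge0$ we have $\|u_0\|_{r+n}\lesssim\sum_{j=0}^n\|u_j\|_r$ and $\|u_0\|_{r-n}\lesssim\|u_{-n}\|_r$. Interpolation gives the upper bound. The lower bound follows from $\|u_0\|_r^2\lesssim\|u_0\|_s\|u_0\|_{2r-s}$.
\end{proof}

Taking $u_n=z^ne_z/\|e_z\|_0$ for $|z|\ge1$, and using compactness for $|z|\le1$, we get
\begin{equation}\label{ez}
\|e_z\|_s\asymp\jp z^s\|e_z\|_0\asymp\jp z^sh(z)^{-1/2}e^{\pi|\Im z|}.
\end{equation}

Now fix a nonzero $F\in\PW_{s+1}$ with zero set $\La$, and let $\psi\in(H^{s+1})^*$ be the corresponding functional. Put
$$w_s(\xi)=\frac{|F(\xi)|^2}{\jp\xi^{2s}},\quad
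N_s(z)^2=\int_\R\frac{w_s(\xi)\,d\xi}{1+|\xi-z|^2},\quad U_s(z)=N_s(z)\|e_z\|_s .$$
By \eqref{ez}, condition $(B_s)$ says that $d(z)U_s(z)\lesssim|F(z)|$. Since $1+|\xi-z|\ge h(z)$ for real $\xi$,
\begin{equation}\label{move}
N_s(z)\lesssim\Bigl(1+\frac{|z-\zeta|}{h(z)}\Bigr)N_s(\zeta),\qquad z,\zeta\in\C .
\end{equation}

\begin{Lem}\label{upper}
$|F(z)|\lesssim h(z)U_s(z)$ for all $z\in\C$.
\end{Lem}

\begin{proof}
Let $y=\Im z>0$. The function $F(\zeta)e^{i\pi\zeta}(\zeta+i)^{-s}(\zeta-\bar z+i)^{-1}$ belongs to the Hardy space of the upper half-plane, with norm $\asymp N_s(z)$. Evaluating it at $z$ gives
$$|F(z)|\lesssim(h(z)/|y|)^{1/2}h(z)U_s(z),$$
and the same holds for $y<0$. This suffices for $|y|\ge1$. For $|y|<1$, bound $|F(z)|$ by the mean of $|F|$ over the unit disc centered at $z$, and use \eqref{move} and the integrability of $|y|^{-1/2}$.
\end{proof}

Let $\chi$ be the indicator of the open unit disc. For $g\in H^s(\R)$ define, on $(-\pi,\pi)$,
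$$R_zg=\int_\R\frac{e_\xi-\chi(\xi-z)e_z}{\xi-z}\,\hat g(\xi)\,d\xi .$$
The part with $|\xi-z|\ge1$ is given by a Fourier multiplier bounded by $2/h(z)$. The other part occurs only if $|\Im z|<1$, and there $\|e_\xi-e_z\|_s\lesssim|\xi-z|\jp\xi^s$ by \eqref{ez} and Cauchy's estimate. Hence
\begin{equation}\label{Rz}
\|R_zg\|_s\lesssim\|g\|/h(z).
\end{equation}
Moreover $R_z$ is bounded into $H^{s+1}$, and $(D-z)R_zg=g$ on $(-\pi,\pi)$.

The kernel of $D-z$ is $\C e_z$. So for $z\notin\La$ and $f\in H^s$ the problem $(D-z)u=f$, $\psi(u)=0$ has exactly one solution in $H^{s+1}$, namely
\begin{equation}\label{Tz}
T_zf=R_zg-\frac{\psi(R_zg)}{F(z)}\,e_z ,
\end{equation}
where $g\in H^s(\R)$ is any extension of $f$. Thus $T_z$ is the resolvent in $H^s$ of $D$ with domain $\ker\psi$. It is analytic off $\La$, and $T_ze_\la=e_\la/(\la-z)$ for $\la\in\La$.

\begin{Prop}\label{resolvent}
For $z\notin\La$,
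$$\|T_z\|+\frac1{h(z)}\asymp\frac{U_s(z)}{|F(z)|}+\frac1{h(z)} .$$
\end{Prop}

\begin{proof}
The functional $g\mapsto\psi(R_zg)$ on $H^s(\R)$ has norm
$$\tilde N(z)=\Bigl(\int_\R\Bigl|\frac{F(\xi)-\chi(\xi-z)F(z)}{\xi-z}\Bigr|^2\frac{d\xi}{\jp\xi^{2s}}\Bigr)^{1/2}.$$
By \eqref{Rz} and \eqref{Tz}, the assertion holds with $\tilde N$ in place of $N_s$. The range $|\xi-z|\ge1$ makes comparable contributions to $\tilde N$ and $N_s$, so we may assume $|\Im z|<1$.

Lemma \ref{upper} and \eqref{move} give $|F(\zeta)|\lesssim\jp z^sN_s(z)$ for $|\zeta-z|\le2$. The difference quotient obeys the same bound for $|\xi-z|<1$, so $\tilde N(z)\lesssim N_s(z)$. In the other direction, the triangle inequality gives $N_s(z)\lesssim\tilde N(z)+|F(z)|\jp z^{-s}$. After multiplication by $\|e_z\|_s/|F(z)|$ the last term is $\asymp1/h(z)$.
\end{proof}

\section{Exponential Schauder bases}\label{bases}

We keep the notation of Section \ref{sob}, and first note that a formally weaker condition implies $(B_s)$.

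\begin{Lem}\label{weak}
If $\min(h(z),d(z))\,U_s(z)\lesssim|F(z)|$ on $\C$, then $(B_s)$ holds.
\end{Lem}

\begin{proof}
Let $x$ be real with $d(x)=2\rho\ge2$. On the circle $|z-x|=\rho$ the hypothesis, \eqref{ez}, \eqref{move} and Lemma \ref{upper} give
$$|F(z)|\gtrsim U_s(z)\gtrsim\rho^{-|s|-2}e^{\pi|\Im z|}U_s(x)\gtrsim\rho^{-|s|-2}e^{\pi|\Im z|}|F(x)|.$$
The mean of $\log|F|$ over this circle is $\log|F(x)|$, so $2\rho\le(|s|+2)\log\rho+C$. Thus $d$ is bounded on $\R$, and $d\lesssim h$ on $\C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}, $(1)\Rightarrow(3)$]
Let $\phi$ be the coefficient functional of some $e_{\la_0}$, and put $F(z)=(z-\la_0)\phi(e_z)$. This is a nonzero element of $\PW_{s+1}$ vanishing on $\La$. It has no other zero $\mu$, since otherwise $F(z)/(z-\mu)\in\PW_s$ would annihilate the basis.

The operator $T_z$ is diagonal, with eigenvalues bounded by $1/d(z)$. In \eqref{Tz} take for $g$ the extension of least norm, which depends linearly on $f$. Lemma \ref{rankone} and \eqref{Rz} give $\|T_z\|\lesssim1/h(z)+1/d(z)$. Now apply Proposition \ref{resolvent} and Lemma \ref{weak}.
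\end{proof}

We turn to sufficiency. From here through Proposition \ref{sums} we assume that $F$ satisfies condition (3) of Theorem \ref{crit} with the exponent $r$. Then $F\in\PW_{r+1}$ and
\begin{equation}\label{two}
d(z)U_r(z)\lesssim|F(z)|\lesssim h(z)U_r(z).
\end{equation}

\begin{Lem}\label{sep}
The zeros of $F$ are simple. For some $0<\delta\le\frac1{10}$ the discs $B_\la=\{|z-\la|\le\delta h(\la)\}$, $\la\in\La$, are pairwise disjoint.
\end{Lem}

\begin{proof}
Letting $z\to\la$ in \eqref{two} gives $U_r(\la)\lesssim|F'(\la)|$. Suppose $\Im\la\ge0$, the other case being symmetric. On the disc $|z-\la|\le h(\la)/2$, each of $h(z)$ and $|e^{i\pi z}|U_r(z)$ is comparable with its value at $\la$. By \eqref{two} and the maximum principle, $G(z)=e^{i\pi z}F(z)/(z-\la)$ satisfies $|G|\lesssim|G(\la)|$ on this disc. By Schwarz's lemma, $G$ has no zero within $ch(\la)$ of $\la$, where $c>0$ is independent of $\la$.
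\end{proof}

We record two geometric consequences. First, outside the interiors of the discs $B_\la$ we have $d(z)\asymp h(z)$. Second, let $R\ge1$, and let $z$ lie on the circle $|z|=R$ or in a disc $B_\la$ meeting that circle. Then $\bigl||z|-R\bigr|\le h(z)/4$, and therefore
\begin{equation}\label{geom}
|z|\asymp R,\qquad |z\mp R|\le3h(z)\quad\text{if }\pm\Re z\ge0 .
\end{equation}
Comparing areas, we see that the number of discs which meet the circle and have $2^k\le h(\la)<2^{k+1}$ is bounded independently of $k$ and $R$.

For $x\in\R$ and $t\ge1$ put
$$M(x,t)=\int_\R\frac{t^2\,w_r(\xi)}{t^2+(\xi-x)^2}\,d\xi\asymp t^2N_r(x+it)^2 .$$

\begin{Lem}\label{weight}
Uniformly in $x\in\R$ and $t\ge1$,
\begin{equation}\label{shell}
\int_{t\le|\xi-x|\le2t}w_r(\xi)\,d\xi\asymp M(x,t).
\end{equation}
There is $\eps>0$ such that for all $x\in\R$ and $t,\tau\ge1$,
\begin{equation}\label{power}
\tau^{2\eps}\le\frac{M(x,\tau t)}{M(x,t)}\le\tau^{2-2\eps}.
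\end{equation}
\end{Lem}

\begin{proof}
The disc $|z-x-2it|\le t$ is connected and is not contained in one $B_\la$. So it contains a point $z$ outside all of them, and $d(z)\asymp t$. Let $\omega$ be harmonic measure on $\R$ at $z$. By \eqref{two} and the Poisson inequality,
\begin{equation}\label{ainf}
\frac{M(x,t)}t\asymp\int w_r\,d\omega\lesssim\bigl|F(z)e^{i\pi z}(z+i)^{-r}\bigr|^2\lesssim\exp\int\log w_r\,d\omega .
\end{equation}
Let $J=\{t\le|\xi-x|\le2t\}$, $p=\omega(J)\asymp1$ and $v=w_r/\int w_r\,d\omega$. Using Jensen's inequality on $J$ and $\log v\le v$ off $J$, we get
$$-C\le\int\log v\,d\omega\le p\log\Bigl(\frac1p\int_Jv\,d\omega\Bigr)+1 .$$
Hence $\int_Jv\,d\omega\gtrsim1$, which proves \eqref{shell}.

With $\kappa=t^2/(t^2+(\xi-x)^2)$ we have
$$t\,\partial_tM=2\int\kappa(1-\kappa)w_r\,d\xi,\qquad 2M-t\,\partial_tM=2\int\kappa^2w_r\,d\xi .$$
Since $\frac15\le\kappa\le\frac12$ on $J$, both quantities are at least $2\eps M$ for some $\eps>0$. Integration gives \eqref{power}.
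\end{proof}

\begin{Lem}\label{complete}
Let $s\in\R$. The family $\E(\La)$ is complete in $H^s$ if and only if $F\notin\PW_s$. It is minimal in $H^s$ if and only if $F\in\PW_{s+1}$.
\end{Lem}

\begin{proof}
If $F\in\PW_s$, it annihilates the family. Conversely, let $0\ne G\in\PW_s$ vanish on $\La$. We have $|G(z)|\lesssim\|e_z\|_s$, while $|F(z)|\gtrsim\|e_z\|_r/\jp z$ outside the discs $B_\la$. By the maximum principle in these discs, the entire function $G/F$ has polynomial growth. It is thus a nonzero polynomial, and $F\in\PW_s$.

If $F\in\PW_{s+1}$, the functions $F(z)/(F'(\la)(z-\la))\in\PW_s$ form a biorthogonal system. Conversely, if $\phi\in(H^s)^*$ is biorthogonal to $e_{\la_0}$, then $(z-\la_0)\phi(e_z)\in\PW_{s+1}$ vanishes on $\La$. So $F\in\PW_{s+1}$ by the first part.
\end{proof}

We estimate the partial sums in a second space $H^s$, as this will be needed in Section \ref{indices}. For Theorem \ref{crit} only $s=r$ is used. If $F\in\PW_{s+1}$, put
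$$L_s(t)=\frac{t^sN_s(it)}{t^rN_r(it)},\qquad t\ge1 .$$
By \eqref{move}, $L_s(t)\asymp L_s(t')$ when $t\asymp t'$. We also have
\begin{equation}\label{compare}
U_s(z)\lesssim\bigl(1+L_s(\jp z)\bigr)U_r(z).
\end{equation}
Indeed, let $t=\jp z$. If $|\xi-z|\le t/2$ then $\jp\xi\asymp t$, and otherwise $|\xi-z|\gtrsim|\xi-it|$. Hence $t^sN_s(z)\lesssim t^rN_r(z)+t^sN_s(it)$, while $N_r(it)\lesssim N_r(z)$ by \eqref{move}.

The next proof uses contour integration, the classical tool for nonharmonic partial sums; compare \cite{BL,Sem}. Integrating the norm of the resolvent would lose a factor $\log R$. Estimate \eqref{power} removes this loss.

\begin{Prop}\label{sums}
Let $F\in\PW_{s+1}$, $R\ge1$ and
$$\La\cap\{|z|<R\}\subset A\subset\La\cap\{|z|\le R\}.$$
Let $S_A$ be the coordinate projection onto the $e_\la$ with $\la\in A$. Then $\|S_Af\|_s\lesssim(1+L_s(R))\|f\|_s$ for all $f$ in the linear span of $\E(\La)$.
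\end{Prop}

\begin{proof}
Add to the disc $|z|<R$ the discs $B_\la$ with $\la\in A$, and remove those with $\la\notin A$. Let $\gamma$ be the oriented boundary of the resulting set. On $\gamma$ we have $d\asymp h$ and \eqref{geom}. The pieces
$$\gamma_k=\{z\in\gamma:2^k\le h(z)<2^{k+1}\},\qquad k\ge0,$$
have length $\lesssim2^k$ and are empty unless $2^k\lesssim R$. Testing on each $e_\la$ shows that
$$S_Af=-\frac1{2\pi i}\int_\gamma T_zf\,dz .$$

Let $\|f\|_s=1$, and let $g$ be an extension of norm one. On $\gamma_0$ we have $\|T_z\|\lesssim1+L_s(R)$, by Proposition \ref{resolvent}, \eqref{two} and \eqref{compare}. It remains to integrate the two terms of \eqref{Tz} over $\gamma'=\gamma\setminus\gamma_0$, where $|\Im z|\ge1$.

The first term gives $g$ acted on by the Fourier multiplier $\mu(\xi)=\int_{\gamma'}(\xi-z)^{-1}dz$. If $|\xi\pm R|\ge7$ for both signs, then $\mu(\xi)$ is bounded, because the integral over $\gamma$ is $0$ or $-2\pi i$ and $\dist(\xi,\gamma_0)\ge1$. Also $|\mu'(\xi)|\le\int_{\gamma'}|\Im z|^{-2}|dz|\lesssim1$ for all real $\xi$. Hence $|\mu|\lesssim1$ on $\R$, and the first term has norm $\lesssim1$.

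For the second term we treat the part $\gamma^+$ of $\gamma'$ where $\Re z\ge0$; the other part is symmetric. For nonempty $\gamma_k\cap\gamma^+$ put
$$b_k=2^k\sup_{z\in\gamma_k\cap\gamma^+}\frac{|\psi(R_zg)|\,\|e_z\|_s}{|F(z)|},$$
and let $b_k=0$ otherwise. Write $M_j=M(R,2^j)$. For $z\in\gamma_k\cap\gamma^+$ and real $\xi$, estimates \eqref{move}, \eqref{two} and \eqref{geom} give
$$\frac{\|e_z\|_s}{|F(z)|}\lesssim R^{s-r}M_k^{-1/2},\qquad |\xi-z|\gtrsim2^k+|\xi-R| .$$
Let $g_j$ be the norm in $H^s(\R)$ of the part of $g$ with $2^j\le1+|\xi-R|<2^{j+1}$, so that $\sum_{j\ge0}g_j^2=1$. Split $\psi(R_zg)=\int\hat gF(\xi-z)^{-1}d\xi$ at $|\xi-R|=R/2$. On the inner range $w_s\asymp R^{2(r-s)}w_r$, and on the outer range $|\xi-z|\gtrsim|\xi-iR|$. By the Cauchy--Schwarz inequality,
$$|\psi(R_zg)|\lesssim R^{r-s}\sum_{j\ge0}\frac{M_j^{1/2}g_j}{\max(2^j,2^k)}+N_s(iR).$$
By \eqref{power} and $M(R,R)\asymp R^2N_r(iR)^2$,
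$$\Bigl(\frac{M_j}{M_k}\Bigr)^{1/2}\min(1,2^{k-j})\le2^{-\eps|j-k|},\qquad
\frac{2^k}{M_k^{1/2}}\lesssim\frac{(2^k/R)^\eps}{N_r(iR)} .$$
Thus $b_k\lesssim\sum_j2^{-\eps|j-k|}g_j+(2^k/R)^\eps L_s(R)$, and so $\|b\|_{\ell^2}\lesssim1+L_s(R)$.

Finally, for $n\in\Z$ put
$$u_{n,k}=\int_{\gamma_k\cap\gamma^+}z^n\,\frac{\psi(R_zg)}{F(z)}\,e_z\,dz,\qquad u_n=\sum_ku_{n,k}.$$
For $z\in\gamma_k$, the function $e_z/\|e_z\|_0$ has $L^1$ norm $\lesssim2^{-k/2}$ and $L^\infty$ norm $\lesssim2^{k/2}$. It follows that
$$|(u_{n,j},u_{n,k})_{L^2}|\le C_nR^{2(n-s)}2^{-|j-k|/2}b_jb_k ,$$
whence $\|u_n\|_0\le C_n'R^{n-s}\|b\|_{\ell^2}$. Lemma \ref{scale} now gives $\|u_0\|_s\lesssim\|b\|_{\ell^2}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}, $(3)\Rightarrow(2)$]
Take $r=s$. By \eqref{power}, $\int w_s\ge M(0,t)\to\infty$, so $F\in\PW_{s+1}\setminus\PW_s$. By Lemma \ref{complete} the family is complete and minimal. Since $L_s=1$, Proposition \ref{sums} bounds the partial sum projections uniformly; the initial segments with $R<1$ are finite in number. This proves (2), and $(2)\Rightarrow(1)$ is trivial.
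\end{proof}

\begin{proof}[Proof of Corollary \ref{strip}]
Multiplication by $e_{-iH}$ is an isomorphism of $H^s$. We may therefore assume that $-2H<\Im\la\le-1$ and that the weight in question is $w=w_s$.

Suppose that $\E(\La)$ is a basis, and use the preceding results with $r=s$. By Lemma \ref{sep} and \eqref{two}, $\La$ is separated and $F$ is a generating function. Since $d\ge h$ in the closed upper half-plane, the proof of \eqref{ainf} gives $P[w]\lesssim\exp P[\log w]$ for $\Im z\ge1$. On $\R$ we have $w\asymp N_s^2$, so $w(\xi)\gtrsim w(x)(1+|\xi-x|)^{-2}$ by \eqref{move}. Hence for $0<y<1$,
$$P[w](x+iy)\lesssim\sup_{|\xi-x|\le1}w(\xi)+N_s(x)^2\lesssim w(x)\lesssim\exp P[\log w](x+iy).$$

Conversely, assume the conditions of the corollary. Then $F\in\PW_{s+1}$, and the Nevanlinna factorization gives, for $z=x+iy$,
$$|F(z)|^2\asymp|B(z)|^2e^{2\pi|y|}\jp z^{2s}\exp P[\log w](x+i|y|).$$
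Here $B=1$ in the upper half-plane, and $B$ is the Blaschke product of $\La$ in the lower one. As $\La$ is separated and lies in a strip, all factors of $B$ except the nearest are bounded below, and $\sum_\la|y\,\Im\la|\,|z-\bar\la|^{-2}\lesssim1$ for $y<0$. So $|B|\gtrsim\min(1,d)$.

For $|y|\ge\frac12$ we have $P[w](x+i|y|)\asymp h(z)N_s(z)^2$, which yields the inequality of Lemma \ref{weak} there. In the disc $|z-x|<1$, with $x$ real, $F$ has no zeros and $|F|\le CU_s(x)$, while $|F(x+i/2)|\gtrsim U_s(x)$. Harnack's inequality for $\log(CU_s(x)/|F|)$ extends the lower bound to $|y|\le\frac12$. Lemma \ref{weak} and Theorem \ref{crit} finish the proof.
\end{proof}

\section{Application to the critical indices}\label{indices}

Until the examples we assume that $\E(\La)$ is a basis of $H^r$, so that the estimates of Section \ref{bases} are available. The size of $F$ can then be read off from the counting function.

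\begin{Prop}\label{jensen}
For $t\ge1$,
$$M(0,t)\asymp t^{1-2r}e^{2\Delta(t)},\qquad \int_{t\le|\xi|\le2t}|F(\xi)|^2d\xi\asymp te^{2\Delta(t)}.$$
\end{Prop}

\begin{proof}
On the circle $|z|=t$ we have $N_r(it)\lesssim N_r(z)\lesssim tN_r(it)/h(z)$ by \eqref{move}. So \eqref{ez} and \eqref{two} give
$$\log|F(z)|=\pi|\Im z|+\log\bigl(t^{r+1/2}N_r(it)\bigr)+O\Bigl(1+\log^+\frac t{h(z)}+\log^+\frac{h(z)}{d(z)}\Bigr).$$
The mean of $\log^+(t/h)$ over the circle is bounded. The function $\log^+(h/d)$ is bounded outside the discs $B_\la$, and each disc meeting the circle contributes $O(h(\la)/t)$ to its mean. By the count following \eqref{geom}, these contributions add up to $O(1)$.

The mean of $\pi|\Im z|$ is $2t$. By Jensen's formula, the mean of $\log|F|$ is $\Delta(t)+2t$ plus a constant. Hence $e^{\Delta(t)}\asymp t^{r+1/2}N_r(it)$. This is the first estimate, and the second follows from \eqref{shell}.
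\end{proof}

Put $a_j(s)=2^{j(1/2-s)}e^{\Delta(2^j)}$ for $j\ge0$. By Proposition \ref{jensen}, $F\in\PW_s$ if and only if $\sum a_j(s)^2<\infty$. When $F\in\PW_{s+1}$,
\begin{equation}\label{L}
L_s(2^k)^2\asymp\sum_{j\ge0}\frac{a_j(s)^2}{a_k(s)^2}\min(1,4^{k-j}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\Delta(t)=\frac12\log M(0,t)+(r-\frac12)\log t+O(1)$. The infimum and the supremum over $t\ge1$ of $\log(M(0,\tau t)/M(0,t))$ are respectively superadditive and subadditive in $\log\tau$. So the limits exist, and \eqref{power} gives $r+\eps\le s_0\le s_1\le r+1-\eps$.

(1) The indices depend only on $\La$. If $\E(\La)$ is a basis of $H^s$, the inequalities just proved apply with $s$ in place of $r$, so $s_1-1<s<s_0$. Conversely, for such $s$ there is $\eta>0$ with
$$2^{\eta(k-j)}\lesssim a_k(s)/a_j(s)\lesssim2^{(1-\eta)(k-j)},\qquad j\le k .$$
Hence $F\in\PW_{s+1}$, and $L_s$ is bounded by \eqref{L}. By \eqref{compare}, $(B_r)$ implies $(B_s)$, and Theorem \ref{crit} applies.

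(2) Let $\mu\notin\La$, and replace $\La$, $F$, $s$ by $\La\cup\{\mu\}$, $(z-\mu)F$, $s+1$. The quotient $|F|/d$ is multiplied by $\max(|z-\mu|,d(z))\asymp\jp z$. The weight $w_s$ is multiplied by $|\xi-\mu|^2/\jp\xi^2$, which is $\asymp1$ outside a fixed compact interval. On that interval $1+|\xi-z|^2\asymp\jp z^2$. So both sides of $(B_s)$ change by factors $\asymp1$.

Thus $\E(\La)$ is a basis of $H^s$ if and only if $\E(\La\cup\{\mu\})$ is a basis of $H^{s+1}$. This equivalence holds for any set of frequencies, and together with (1) it proves (2).

(3) Suppose that $\Gamma\subset\La$ is cofinite and $\E(\Gamma)$ is a basic sequence in $H^s$. By (2), adding finitely many exponentials gives a basis of some $H^\sigma$ with $\sigma>s$, hence a complete family in $H^s$. Among the added vectors choose a basis of the quotient of $H^s$ by the closed span of $\E(\Gamma)$. We obtain a basis $\E(\Gamma')$ of $H^s$, where $\Gamma'$ differs from $\La$ by finitely many points.

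Passing from $\La$ to $\Gamma'$ changes $\Delta(t)$ by $l\log t+O(1)$ for some $l\in\Z$. So the indices of $\Gamma'$ are $s_0+l$ and $s_1+l$, and $s_1+l-1<s<s_0+l$ by (1). This interval does not meet $[s_0,s_1]+\Z$.

(4) Suppose that one of the bases is unconditional. After renaming, it is $\E(\La)$ in $H^r$, so the normalized exponentials form a Riesz basis there. Let $\E(\Gamma)$, in $H^s$, be any other of these bases, and put $\Gamma_k=\{\la\in\Gamma:2^k\le\jp\la<2^{k+1}\}$. For every real $\sigma$,
$$\Bigl\|\sum_{\la\in\Gamma_k}c_\la\frac{e_\la}{\|e_\la\|_0}\Bigr\|_\sigma\asymp2^{k\sigma}\Bigl(\sum_{\la\in\Gamma_k}|c_\la|^2\Bigr)^{1/2}$$
uniformly in $k$. For large $k$ this follows from Lemma \ref{scale}, since $\Gamma_k\subset\La$. For the remaining $k$ it follows from linear independence.

Let $\ell^q_\sigma$ be the space of sequences $(c_\la)_{\la\in\Gamma}$ for which the right-hand side, as a function of $k$, lies in $\ell^q$. By (1), $\E(\Gamma)$ is a basis of $H^\sigma$ for $\sigma=s\pm\eta$ with $\eta$ small. By Theorem \ref{crit}, the projections onto the blocks $\Gamma_k$ are uniformly bounded in these two spaces. So for both values of $\sigma$ the coefficient map $H^\sigma\to\ell^\infty_\sigma$ and the summation map $\ell^1_\sigma\to H^\sigma$ are bounded.

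We have $(\ell^q_{s-\eta},\ell^q_{s+\eta})_{1/2,2}=\ell^2_s$ for $q=1,\infty$ \cite[Theorem 5.6.1]{BeL}. Hence the two maps are mutually inverse isomorphisms between $H^s$ and $\ell^2_s$, and $\E(\Gamma)$ is unconditional in $H^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{brackets}]
By \eqref{power} and Proposition \ref{jensen}, $\Delta$ has bounded oscillation on dyadic intervals. So $\varphi(j)=\log_2a_j(s_\La)$ satisfies $\limsup\varphi(j)/j=0$. By the root test, $F\in\PW_s$ for $s>s_\La$ and $F\notin\PW_s$ for $s<s_\La$. Lemma \ref{complete} gives the statements on completeness and minimality.

We claim that for each $\theta>0$ there are arbitrarily large $k$ with
\begin{equation}\label{peak}
\varphi(j)\le\varphi(k)+\theta|j-k|\qquad\text{for all }j\ge0 .
\end{equation}
Take a large $n$ with $\varphi(n)\ge-\theta n/2$. As in Ekeland's variational principle, let $k$ maximize $\varphi(j)-\theta|j-n|$, which tends to $-\infty$ as $j\to\infty$. The triangle inequality gives \eqref{peak}. Also $\varphi(k)+\theta k\ge\varphi(n)+\theta n\ge\theta n/2$, so $k\to\infty$ with $n$. This proves the claim.

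Choose $k_1<k_2<\cdots$ so that $k_l$ satisfies \eqref{peak} with $\theta=1/l$, and put $R_l=2^{k_l}$. If $\eta=\min(s_\La-s,\,s+1-s_\La)>0$, then \eqref{L} gives, for $l\ge2/\eta$,
$$L_s(R_l)^2\lesssim\sum_j4^{-(\eta-1/l)|j-k_l|}\lesssim1 .$$
By Proposition \ref{sums} the corresponding partial sum operators are uniformly bounded on $H^s$. They converge to the identity on a dense set, hence everywhere.
\end{proof}

\noindent{\bf Examples.} 1. Let $\varphi(u)=\frac14\dist(u,\{0,1,4,9,\dots\})$. Put $\la_0=0$ and, for $n\ge1$,
$$\la_{\pm n}=\pm(n+\delta_n),\qquad \delta_n=-\frac n2\bigl(\varphi(\log(n+1))-\varphi(\log n)\bigr).$$
Since $|\delta_n|\le\frac18$, the $\frac14$-theorem of Kadets (see \cite{Young}) gives a Riesz basis of $L^2$. By \eqref{delta}, $\Delta(t)=\varphi(\log t)+O(1)$, so $s_0=\frac14$, $s_\La=\frac12$ and $s_1=\frac34$. For $\frac14\le s<\frac12$ every expansion converges in $H^s$ with brackets, although no ordering gives a basis.

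\smallskip
2. We show that conditional bases of $L^2$ occur arbitrarily close to the Kadets bound. The device of making $|F|$ behave like a power of the distance to a discrete Cantor set is due to Semenov \cite{Sem}, who glued together finite blocks built from the ternary set. Corollary \ref{strip} allows us to write down the whole sequence at once.

Let $b\ge3$ be an integer, $a=\log2/\log b$ and $\beta=\frac12+\frac34a$, so that $a<\beta<1$. Let $E$ be the set of nonnegative integers with only the digits $0$ and $1$ in base $b$. An interval of radius $t\ge1$ centered in $E$ contains $\asymp t^a$ points of $E$. Put $p(z)=1+\dist(z,E)$ and
$$G(z)=\sum_{k\in E}\bigl(1-i(z-k)\bigr)^{-\beta},\qquad\Im z\ge0 .$$
All terms lie in the sector $|\arg\zeta|\le\pi\beta/2$. Hence $G$ is outer and $|G|\asymp p^{a-\beta}$. Define
$$\la_n=n+\delta_n,\qquad\delta_n=-\frac1\pi\int_{n-1/2}^{n+1/2}\arg G(\xi)\,d\xi .$$
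Then $|\delta_n|\le\frac14+\frac38a<\frac12$, so $\La$ is separated. Let
$$F(z)=(z-\la_0)\prod_{n\ge1}(1-z/\la_n)(1-z/\la_{-n}).$$
For $z=x+iy$ with $|y|\ge1$, comparison with the sine product gives
\begin{align*}
\log\Bigl|\frac{F(z)}{\sin\pi z}\Bigr|&=\sum_n\delta_n\Re\Bigl(\frac1{n-z}-\frac n{1+n^2}\Bigr)+O(1)\\
&=-\log|G(x+i|y|)|+O(1).
\end{align*}
In the last step we replaced the sum by an integral and used the Schwarz formula for $\log G$. Thus $F$ is a generating function, and $|F(x+i)|^2\asymp p(x)^\alpha$ with $\alpha=2(\beta-a)=1-a/2$.

Since $\alpha<1$ and $p(\xi)\le p(z)+|\xi-z|$,
$$P[p^\alpha](z)\lesssim p(z)^\alpha+y^\alpha\asymp|G(z)|^{-2}\asymp\exp P[\log p^\alpha](z).$$
By Corollary \ref{strip} and Theorem \ref{crit}, $(e_{\la_n})$ is a Schauder basis of $L^2$ when ordered by modulus, and hence also in the order $n=0,1,-1,2,-2,\dots$

On the other hand, for $T=b^n$ the set $E$ misses $(T/2,T)$ and has $T^a$ points in $[0,T)$. Therefore
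$$\frac1{T^2}\int_0^Tp^\alpha dx\int_0^Tp^{-\alpha}dx\gtrsim T^{\alpha+a-1}=T^{a/2}.$$
So $(A_2)$ fails, and the basis is conditional by Proposition \ref{pavlov}. Letting $b\to\infty$, we obtain for every $\eps>0$ a conditional basis of $L^2$ with real frequencies and $\sup|\la_n-n|<\frac14+\eps$. By the theorem of Kadets, $\frac14$ cannot be replaced by a smaller number.

\end{document}
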